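\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{A Data Processing Inequality at a Reduced Signal--to--Noise Ratio
and the Exact Exponents of Parameter Modulation--Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A uniformly distributed $k$--dimensional parameter is modulated in an
arbitrary way, sent through additive white Gaussian noise (AWGN), and
estimated under the $p$--th moment of the error. We show that, up to a lower
order term, Shannon's data processing bound remains true when the mutual
information is evaluated at only a fraction $s_\alpha$ of the actual
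signal--to--noise ratio. Here $\alpha=p/k$, $s_\alpha=(1+\sqrt{\alpha})^{-2}$
for $\alpha\le1$, and $s_\alpha=[2(1+\alpha)]^{-1}$ for $\alpha\ge1$. No
smaller fraction is possible. For unlimited bandwidth, it follows that the
minimum distortion has the exponential order $\exp(-\alpha s_\alpha E/N_0)$
for all $p$ and $k$. This settles the range $\alpha<2$ left open by
Burnashev's bounds, which contains the mean square error of every vector
parameter. For $\alpha>1$ we determine the minimum distortion within a
constant factor. The inequality also gives a new converse for band--limited
signals, including the scalar mean square error. Finally, under unknown
Gaussian fading, we raise the constant in Merhav's bound from $0.0394$ to
$0.0659$, remove its assumption on signal correlations, and show that the
result is tight within a factor of four.

\medskip\noindent
{\bf Index Terms:} Data processing inequality, modulation--estimation, error
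exponents, change of measure, bandwidth constraints, fading.
\end{abstract}

\section{Introduction}

The converse to the joint source--channel coding theorem compares the
rate--distortion function of the source with the mutual information across
the channel. It holds for every transmitter and receiver, but it is far from
tight when the source emits one parameter rather than a long block. A basic
example is a uniform parameter sent with energy $E$ through white Gaussian
noise of spectral density $N_0/2$. Write $\cE=E/N_0$. The classical lower
bound on the mean square error (MSE) has the exponential order $e^{-2\cE}$,
while quantization followed by orthogonal signaling gives $e^{-\cE/3}$.

One remedy is to change the information measure. Zakai and Ziv
\cite{ZZ73,ZZ75} obtained $e^{-\cE}$ in this way. Merhav \cite{M11} used a
Bhattacharyya--type measure with several replicas of the channel to reach
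$e^{-2\cE/3}$, and a channel coding argument to reach $e^{-\cE/2}$. He also
treated an unknown zero--mean Gaussian fading gain of variance $\sigma^2$.
There, for signals with rapidly vanishing correlation, he obtained the
asymptotic bound $0.03944/(\sigma\sqrt{\cE})$. General moments and vector
parameters were studied in \cite{M14}, where the upper and lower exponents
meet only in limiting cases.

Without fading, the strongest known results come from a direct analysis of
signal sets, begun by Cohn \cite{Cohn} and developed by Burnashev
\cite{B84,B85}. For a scalar parameter and the $p$--th moment of the error,
Burnashev proved that the best exponent is $p/[2(1+p)]$ when $p\ge2$. For
$p<2$ his converse does not meet the achievable exponent; see the review in
\cite{WM17}. Weinberger and Merhav \cite{WM17} converted these results into
converse bounds for band--limited signals. We know of no later work that
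closes the gap for $p<2$.

In this work we keep Shannon's mutual information and change the channel at
which it is evaluated. Let the parameter $U$ have dimension $k$, let $D$ be
the $p$--th moment of the error, and put
\begin{equation}\label{salpha}
\alpha=\frac pk,\qquad
s_\alpha=\begin{cases}
\dfrac{1}{(1+\sqrt\alpha)^2},&0<\alpha\le1,\\[2ex]
\dfrac{1}{2(1+\alpha)},&\alpha\ge1.
\end{cases}
\end{equation}
Let $Y_s$ be the channel output when the signal--to--noise ratio (SNR) is
multiplied by $s$. The classical bound is
$\frac1\alpha\ln\frac1D\le I(U;Y_1)+O(1)$. Our main result,
Theorem~\ref{main}, is that for every modulator and estimator,
\[
\frac1\alpha\ln\frac1D\le I+O\big(\sqrt{I\ln I}\big),\qquad
I=I(U;Y_{s_\alpha}).
\]
For the scalar MSE, this says that the information delivered to the receiver
must already be present at one sixth of the actual SNR.

We first show how a receiver can imitate a stronger Gaussian channel than the
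one it has, at a cost that depends only on the number of codewords
(Section~2). Since neither energy nor dimension enters, this can be applied
to the signals of every small cube of parameter values. Combining all cube
sizes, we find that any accurate modulation scheme, sampled on a grid, is a
reliable channel code just above the fraction $s_\alpha$ of its SNR
(Section~3). The channel coding bounds of \cite{M11,M14} examine one error
size at a time, a weakness pointed out in \cite{M14}.

We then derive the data processing inequality and apply it (Section~4). For
unlimited bandwidth, it gives the exact exponent for all $p$ and $k$. For
limited bandwidth, it improves the channel coding and spherical cap bounds of
\cite{WM17} at every SNR. A separate short argument improves the fading bound
of \cite{M11}.

\section{Preliminaries and a Basic Inequality}

A \emph{code} is a finite family $\{x_j,\ j\in S\}$ of vectors in a Euclidean
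space. The message $J$ is uniform on $S$, and the output \emph{at gain $s$}
is
\[
Y_s=\sqrt s\,x_J+Z,
\]
with $Z$ standard Gaussian. We write $P_j$ and $\bE_j$ for probability and
expectation given $J=j$, and $d_{ij}=\|x_i-x_j\|$. Decoders and estimators
may be randomized. In particular, a decoder for one gain can be used at any
larger gain, by scaling the output and adding noise. The letters $K$ and $c$
denote positive constants that depend only on $k$ and $\alpha$, and may
change from line to line.

We use two standard facts. First, $I(J;Y_s)$ is concave in $s$, since its
derivative is half the minimum MSE of $x_J$ \cite{GSV}. It vanishes at $s=0$,
so
\begin{equation}\label{concave}
I(J;Y_{(1+\delta)s})\le(1+\delta)I(J;Y_s),\qquad\delta\ge0.
\end{equation}
Second, let $Q$ be the Gaussian tail function. Craig's formula
$Q(\sqrt z)=\frac1\pi\int_0^{\pi/2}e^{-z/(2\sin^2\theta)}\dd\theta$ shows
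that $\ln Q(\sqrt z)$ is convex in $z\ge0$. Since $Q(0)\le1$, this gives
\begin{equation}\label{Qb}
Q(\sqrt b\,z)\le Q(z)^b,\qquad 0<b\le1,\quad z\ge0.
\end{equation}

The following inequality is the basis of the paper.

\begin{lemma}\label{amplify}
Consider a code with $M$ codewords. Let $s>0$, $\rho>0$, $\beta>\rho^2$, and
\begin{equation}\label{kappa}
\kappa=\frac{\beta-\rho^2}{\beta(1+2\rho+\beta)}\in(0,1).
\end{equation}
There is a vector $\tilde Y$, computed from $Y_s$ and independent randomness,
such that for every measurable $g$ with values in $[0,1]$,
\begin{equation}\label{amp}
\bE g(J,\tilde Y)\le\big[M^\beta\,\bE g(J,Y_{(1+\rho)^2s})\big]^\kappa.
\end{equation}
\end{lemma}

\begin{proof}
By scaling the codewords, assume $s=1$, and write $X=x_J$. Let $B^\circ$ be
an independent standard Brownian bridge on $[0,1]$, and set
$R_\tau=\tau Y_1+B^\circ_\tau$. Then $R_\tau=\tau X+B_\tau$, where $B$ is a
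standard Brownian motion independent of $J$. Define
\[
\ell_\tau(j)=e^{\langle x_j,R_\tau\rangle-\tau\|x_j\|^2/2},\qquad
\pi_\tau(j)=\frac{\ell_\tau(j)}{\sum_i\ell_\tau(i)},\qquad
\hat X_\tau=\sum_j\pi_\tau(j)x_j .
\]
The receiver adds its own causal estimate to the observation:
\[
\tilde Y=Y_1+\rho\int_0^1\hat X_\tau\,\dd\tau .
\]
The process $\Delta_\tau=X-\hat X_\tau$ is bounded and adapted to the
filtration generated by $J$ and $B$. Put
\[
G=\int_0^1\langle\Delta_\tau,\dd B_\tau\rangle,\qquad
H=\int_0^1\|\Delta_\tau\|^2\dd\tau .
\]
Boundedness gives $\bE[e^{\lambda G-\lambda^2H/2}\,|\,J]=1$ for every real
$\lambda$.

By It\^o's formula,
$\dd\ln\sum_i\ell_\tau(i)=\langle\hat X_\tau,\dd R_\tau\rangle
-\frac12\|\hat X_\tau\|^2\dd\tau$. Substituting
$\dd R_\tau=X\dd\tau+\dd B_\tau$, we get
$\dd\ln\pi_\tau(J)=\langle\Delta_\tau,\dd B_\tau\rangle
+\frac12\|\Delta_\tau\|^2\dd\tau$. Since $\pi_0(J)=1/M$ and $\pi_1(J)\le1$,
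\begin{equation}\label{pathwise}
G+H/2\le\ln M\qquad\text{almost surely.}
\end{equation}

Let $\Lambda=e^{\rho G-\rho^2H/2}$. By Girsanov's theorem
\cite[Sec.~3.5]{KS}, under the measure $\Lambda\,\dd P$ the message is still
uniform, and $\tilde B_\tau=B_\tau-\rho\int_0^\tau\Delta_{\tau'}\dd\tau'$ is
a Brownian motion independent of it. Since $\tilde Y=(1+\rho)X+\tilde B_1$,
\[
\bE[\Lambda\,g(J,\tilde Y)]=\bE g(J,Y_{(1+\rho)^2}).
\]
Let $\theta=\kappa/(1-\kappa)=(\beta-\rho^2)/(\beta+\rho)^2$. As
$g\le(\Lambda g)^\kappa\Lambda^{-\kappa}$, H\"older's inequality gives
\begin{equation}\label{holder}
\bE g(J,\tilde Y)\le\big[\bE g(J,Y_{(1+\rho)^2})\big]^\kappa
\big[\bE\Lambda^{-\theta}\big]^{1-\kappa}.
\end{equation}
Put $\lambda=\theta(\beta+\rho)$, so that $\lambda^2=\theta(\beta-\rho^2)$.
Adding the nonnegative quantity $\theta\beta(\ln M-G-H/2)$ to
$-\theta\ln\Lambda$ yields
\[
-\theta\ln\Lambda\le\theta\beta\ln M-\lambda G-\lambda^2H/2 .
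\]
Hence $\bE\Lambda^{-\theta}\le M^{\theta\beta}$, and (\ref{holder}) implies
(\ref{amp}).
\end{proof}

The ingredients of this proof are classical. The identity behind
(\ref{pathwise}) is the likelihood formula of Duncan \cite{Duncan} and
Kailath \cite{Kailath}, and the process $\pi_\tau$ is also known as
stochastic localization \cite{Eldan}. A change of measure to a worse channel
is Haroutunian's route to the sphere--packing bound \cite{Har}. If one simply
attenuates the signal, however, the cost is proportional to its energy. Adding
back $\hat X_\tau$ attenuates only the part of the signal that the receiver
does not yet know, and (\ref{pathwise}) controls that part by $\ln M$. A
different comparison of error probabilities at two SNRs, based on
isoperimetry and minimum distance, is due to Tillich and Z\'emor \cite{TZ}.

\section{Decoding at a Reduced SNR}

From now on, messages are grid points: $S\subseteq\mathbb Z_m^k$ for some
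positive integer $m$. We write $|i-j|$ for the maximum--norm distance on the
torus $(\mathbb R/m\mathbb Z)^k$. At most $(2t+1)^k$ grid points lie within
distance $t$ of a given grid point. A code is called
\emph{$(\alpha,\eta)$--accurate at gain $s$} if some torus--valued estimator
$\hat J=\hat J(Y_s)$ satisfies
\begin{equation}\label{accurate}
\Pr\{|\hat J-J|\ge r/2\}\le\eta\,r^{-k\alpha},\qquad r=1,2,4,8,\ldots
\end{equation}
Throughout this section, $0<\eta\le1$ and $0<\delta\le1$. The bounds below
do not depend on $m$, on the energy of the code, or on its dimension.

\begin{lemma}\label{scales}
A code that is $(\alpha,\eta)$--accurate at gain $s$ can be decoded at gain
$(1+\delta)s/(1+\sqrt\alpha)^2$ with average error probability at most
$K\delta^{-2}\eta^{c\delta}$.
\end{lemma}

\begin{proof}
Take $\rho^2=\alpha/(1+\delta)$, $\beta=(\alpha+\rho^2)/2$, and $\kappa$ as
in (\ref{kappa}). Then
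\begin{equation}\label{params}
\alpha-\beta=\beta-\rho^2\ge\frac{\alpha\delta}4,\qquad
\kappa\ge\frac{\delta}{4(1+\sqrt\alpha)^2},\qquad\beta\kappa\le1 .
\end{equation}
It suffices to decode at gain $s'=s/(1+\rho)^2$, which is at most the stated
gain. Let $f_j$ be the density of $Y_{s'}$ given $J=j$. The decoder draws a
replica $J'$ from the posterior law of $J$, so that
\begin{equation}\label{replica}
\Pr\{J=i,J'=j\}=\frac1{|S|}\int\frac{f_if_j}{\sum_{l\in S}f_l}.
\end{equation}

Fix $r\in\{1,2,4,\ldots\}$ and let $w=\min\{4r,m\}$. For
$t\in\mathbb Z_m^k$, put
\[
S_t=S\cap\big(t+\{0,\ldots,w-1\}^k\big),\qquad
\mu_t=\frac{|S_t|}{|S|w^k}.
\]
Each message lies in $S_t$ for exactly $w^k$ values of $t$, so
$\sum_t\mu_t=1$. Two messages at distance less than $2r$ lie together in
$S_t$ for at least $(w/2)^k$ values of $t$. For nonempty $S_t$, let $P^t$
denote the same experiment with the code restricted to $S_t$. Dropping terms
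from the denominator of (\ref{replica}) gives, for $i,j\in S_t$,
\[
\Pr\{J=i,J'=j\}\le\frac{|S_t|}{|S|}P^t\{J=i,J'=j\}.
\]
Consequently,
\begin{equation}\label{local}
\Pr\{r\le|J-J'|<2r\}\le2^k\sum_t\mu_tP^t\{|J-J'|\ge r\}.
\end{equation}

Let $\hat J$ be the estimator in (\ref{accurate}), and let
$\epsilon_t=\Pr\{|\hat J(Y_s)-J|\ge r/2\,|\,J\in S_t\}$. Then
$\sum_t\mu_t\epsilon_t\le\eta r^{-k\alpha}$. Construct $\tilde Y$ by
Lemma~\ref{amplify} for the subcode $S_t$ at gain $s'$. Under $P^t$, the
variables $J$, $J'$ and $\hat J(\tilde Y)$ are conditionally independent
given $Y_{s'}$, and the first two have the same conditional law. The triangle
inequality and (\ref{amp}) therefore give
\[
P^t\{|J-J'|\ge r\}\le2P^t\{|\hat J(\tilde Y)-J|\ge r/2\}
\le2\big[(4r)^{k\beta}\epsilon_t\big]^\kappa .
\]
Substituting in (\ref{local}) and using Jensen's inequality,
\[
\Pr\{r\le|J-J'|<2r\}\le2^{3k+1}\eta^\kappa r^{-k\kappa(\alpha-\beta)}.
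\]
By (\ref{params}), the sum over $r=1,2,4,\ldots$ is at most
$K\delta^{-2}\eta^{c\delta}$.
\end{proof}

For $\alpha>1$, Lemma~\ref{scales} allows decoding at a gain below $1/4$, and
this has a further consequence. When $x_i$ is confused with $x_j$ at gain
$1$, the output typically resembles $(x_i+x_j)/2+Z$. Subtracting $x_i/2$
leaves an observation of $x_j$ at gain $1/4$, from which $j$ can be
identified. The pairwise error events are thus nearly disjoint, and the union
bound can be reversed. The precise statement is proved in Appendix A.

\begin{lemma}\label{reverse}
Let $\alpha>1$. If a code is $(\alpha,\eta)$--accurate at gain $1$, there is
$S'\subseteq S$ with $|S'|\ge(1-K\eta^c)|S|$ such that, for every estimator
$\hat J(Y_1)$ and every real $r>0$,
\begin{equation}\label{rub}
\sum_{i,j\in S':\ |i-j|\ge r}Q(d_{ij}/2)\le
2\sum_{i\in S'}P_i\{|\hat J-i|\ge r/2\}.
\end{equation}
\end{lemma}

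Pairwise error probabilities are easy to transfer from one gain to another.
This lets us apply Lemma~\ref{scales} a second time and reach the gain
$s_\alpha$ of (\ref{salpha}).

\begin{proposition}\label{threshold}
For every $\alpha>0$, a code that is $(\alpha,\eta)$--accurate at gain $1$
can be decoded at gain $(1+\delta)s_\alpha$ with average error probability at
most $K\delta^{-2}\eta^{c\delta}$.
\end{proposition}

\begin{proof}
For $\alpha\le1$ this is Lemma~\ref{scales}. Let $\alpha>1$,
$b=2/(1+\alpha)$, and $\eta'=2\cdot8^k\eta^b$. We may assume that $\eta$ is
small enough to ensure $\eta'\le1$ and $|S'|\ge|S|/2$ in Lemma~\ref{reverse};
otherwise the claim holds after enlarging $K$. By (\ref{accurate}) and
(\ref{rub}), for $r=1,2,4,\ldots$,
\[
\frac1{|S'|}\sum_{i,j\in S':\ |i-j|\ge r}Q(d_{ij}/2)\le4\eta r^{-k\alpha}.
\]
Use the subcode $S'$ at gain $b$, with the maximum likelihood decoder $J^*$
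and ties broken at random. There are at most $|S'|(4r)^k$ pairs with
$|i-j|<2r$. The union bound, (\ref{Qb}) and H\"older's inequality give
\begin{align*}
\Pr\{r\le|J^*-J|<2r\}
&\le\frac1{|S'|}\sum_{i,j\in S':\ r\le|i-j|<2r}Q(d_{ij}/2)^b\\
&\le(4r)^{k(1-b)}(4\eta r^{-k\alpha})^b\le4^k\eta^br^{-k}.
\end{align*}
Summing over dyadic scales, $\Pr\{|J^*-J|\ge r\}\le2\cdot4^k\eta^br^{-k}$.
As $|J^*-J|$ is an integer, $S'$ is $(1,\eta')$--accurate at gain $b$.
Lemma~\ref{scales}, with $1$ in place of $\alpha$, now provides a decoder for
$S'$ at gain $(1+\delta)b/4=(1+\delta)s_\alpha$ with error probability at
most $K\delta^{-2}\eta^{c\delta}$. Messages outside $S'$ add at most
$K\eta^c$, which is absorbed in this bound.
\end{proof}

\section{Application to Parameter Estimation}

Let $U$ be uniform on $[0,1)^k$, and let
\[
y(t)=x(t,U)+n(t),\quad0\le t<T,\qquad
\bE\int_0^Tx^2(t,U)\,\dd t\le E,
\]
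where $n(t)$ is white Gaussian noise of two--sided spectral density $N_0/2$.
The modulator is any measurable map into $L^2[0,T]$. Put
$\bx(u)=\sqrt{2/N_0}\,x(\cdot,u)$, so that $\bE\|\bx(U)\|^2\le2\cE$, and let
$Y_s=\sqrt s\,\bx(U)+Z$, with $Z$ white noise of unit spectral density. The
estimate $V$ is computed from $Y_1$. Finitely many of the signals $\bx(u)$
form a code in the sense of Section~2, because the noise orthogonal to their
span is merely independent randomness.

As in \cite{M11}, errors are measured modulo $1$:
\[
d(u,v)=\max_{1\le i\le k}\ \min_{n\in\mathbb Z}|u_i-v_i-n| .
\]
The distortion is $\bE d^p(U,V)$, where $p=k\alpha>0$. Since $d$ does not
exceed the Euclidean distance, all our lower bounds also hold for the
ordinary error. They hold a fortiori for the worst case over $u$, and under
an energy constraint on each signal.

\subsection{Derivation of the Data Processing Inequality}

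\begin{theorem}\label{main}
For all $k$ and $p$ there is a constant $K$ with the following property. If a
modulator and an estimator have distortion at most $D>0$, then
\begin{equation}\label{dpi}
\frac1\alpha\ln\frac1D\le I+K\sqrt{(I+2)\ln(I+2)},\qquad
I=I(U;Y_{s_\alpha}).
\end{equation}
The statement is false if $s_\alpha$ is replaced by any smaller number.
\end{theorem}

\begin{proof}
Let $L=\frac1\alpha\ln\frac1D$. We may assume that $L$ exceeds a large
constant. With $c$ from Proposition~\ref{threshold}, choose
\[
\delta=\sqrt{\frac{\ln L}{L}},\qquad\eta=L^{-3/(c\delta)},\qquad
m=\Big\lfloor\frac12\Big(\frac{\eta}{LD}\Big)^{1/p}\Big\rfloor,\qquad M=m^k .
\]
Then $\ln M=L-O(\sqrt{L\ln L})$, and the error bound in
Proposition~\ref{threshold} is at most $1/L$.

We use shifted grids, as in \cite{ZZ69} and \cite[App.~D]{M11}. Write
$mU=J+\Omega$, where $J$ is uniform on $\{0,\ldots,m-1\}^k$ and $\Omega$ is
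independent and uniform on $[0,1)^k$. Given $\Omega=\omega$, we have the code
$x_j=\bx((j+\omega)/m)$ and the estimator $\hat J=mV-\omega$, for which
$|\hat J-J|=m\,d(U,V)$.

Outside a set of shifts of measure at most $1/L$, the conditional distortion
is at most $LD$. For each such shift, Markov's inequality gives
\[
\Pr\{|\hat J-J|\ge r/2\,|\,\Omega=\omega\}\le(2m/r)^pLD\le\eta r^{-k\alpha}.
\]
By Proposition~\ref{threshold}, the code can be decoded at gain
$(1+\delta)s_\alpha$ with error probability at most $1/L$. Fano's inequality
and (\ref{concave}) now give
\[
I\ge I(J;Y_{s_\alpha}|\Omega)
\ge\frac{1-1/L}{1+\delta}\Big[\Big(1-\frac1L\Big)\ln M-\ln2\Big]
\ge L-K\sqrt{L\ln L}.
\]
In particular $L\le2I$, and (\ref{dpi}) follows. The last assertion is proved
in the next subsection.
\end{proof}

\subsection{Estimation Error for Unlimited Bandwidth}

Let $D^*(\cE)$ be the infimum of the distortion over all modulators and
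estimators.

\begin{theorem}\label{wide}
{\rm(a)} For all $k$ and $p$, as $\cE\to\infty$,
\[
-\ln D^*(\cE)=\gamma(\alpha)\,\cE+O\big(\sqrt{\cE\ln\cE}\big),\qquad
\gamma(\alpha)=\alpha s_\alpha=
\begin{cases}
\dfrac{\alpha}{(1+\sqrt\alpha)^2},&\alpha\le1,\\[2ex]
\dfrac{\alpha}{2(1+\alpha)},&\alpha\ge1.
\end{cases}
\]
{\rm(b)} If $\alpha>1$, then for all $\cE\ge0$,
\[
c\,Q(\sqrt\cE)^{\alpha/(1+\alpha)}\le D^*(\cE)\le
K\,Q(\sqrt\cE)^{\alpha/(1+\alpha)} .
\]
\end{theorem}

\begin{proof}
The converse in (a) is (\ref{dpi}) combined with the capacity bound
$I(U;Y_s)\le s\cE$. The converse in (b) is derived from Lemma~\ref{reverse}
in Appendix B.

The direct parts use the familiar separation scheme (see, e.g., \cite{M14}).
Divide the cube into $M=m^k$ equal cells, and send the index of the cell by
orthogonal signals of energy $E$. If $P_e$ is the decoding error probability,
then for every $u$, the $p$--th moment of the Euclidean error is at most
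\begin{equation}\label{sep}
k^{p/2}(M^{-\alpha}+P_e).
\end{equation}
For orthogonal signals, $P_e\le M^\rho e^{-\rho\cE/(1+\rho)}$ for all
$\rho\in[0,1]$ \cite[Sec.~2.5]{VO}. Take $\rho=\min\{1,\sqrt\alpha\}$, so
that $\rho/(1+\rho)=(\rho+\alpha)s_\alpha$, and
$m=\lceil e^{s_\alpha\cE/k}\rceil$. Then (\ref{sep}) is at most
$Ke^{-\alpha s_\alpha\cE}$, which proves (a). For (b), use the union bound
$P_e\le MQ(\sqrt\cE)$ with
$m=\lceil Q(\sqrt\cE)^{-1/(k(1+\alpha))}\rceil$.
\end{proof}

The scheme in (a) has $\frac1\alpha\ln\frac1D\ge s_\alpha\cE-O(1)$, whereas
$I(U;Y_s)\le s\cE$. Thus (\ref{dpi}) fails at every gain $s<s_\alpha$, and
the proof of Theorem~\ref{main} is complete.

We now compare with earlier bounds. Part (a) shows that separation is
exponentially optimal for every moment and every dimension. For the mean
absolute error of a scalar parameter, the exponent is exactly $1/4$. The
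bounds of \cite{M14} give $1/2$, and Burnashev's bound, as stated in
\cite{WM17}, evaluates to about $0.28$. For the MSE in dimension $k\ge2$, the
exponent is exactly
\[
\frac{2}{(\sqrt k+\sqrt2)^2},
\]
whereas the channel coding argument of \cite{M14} gives $2/(k+2)$.

For $k=1$ and $p\ge2$, the exponent is Burnashev's \cite{B85}. For the scalar
MSE, part (b) gives the order $\cE^{-1/3}e^{-\cE/3}$. Sevin\c{c} and Tuncel
\cite{ST} quote Burnashev's converse with an unspecified power of $\cE$,
while Lev and Khina \cite{LK} describe their analog scheme as matching its
polynomial order. We rely on these accounts of \cite{B85}, and therefore
claim no priority for part (b) when $k=1$ and $p\ge2$. For $\alpha<2$, even
the exponent appears to be new.

\subsection{Estimation Error for Limited Bandwidth}

Because (\ref{dpi}) involves the mutual information of the actual modulator,
any further constraint on the signals strengthens it. Suppose that they lie
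in a space of dimension $2WT$. Let $E=PT$ and $\Gamma=P/(N_0W)$, and let
$F_\alpha(\Gamma)$ be the upper limit, as $T\to\infty$, of $-(WT)^{-1}$ times
the logarithm of the minimum distortion. Since
$I(U;Y_s)\le WT\ln(1+s\Gamma)$, Theorem~\ref{main} gives the following.

\begin{corollary}
For all $\alpha>0$ and $\Gamma>0$,
\begin{equation}\label{band}
F_\alpha(\Gamma)\le\alpha\ln(1+s_\alpha\Gamma).
\end{equation}
In particular, the exponent of the scalar MSE is at most $2\ln(1+\Gamma/6)$.
\end{corollary}

Put $z=s_\alpha\Gamma$. The spherical cap bound of \cite{WM17}, even when
supplied with the exact exponent of Theorem~\ref{wide}, is $\alpha z$ for
$z\le1$ and $\alpha(1+\ln z)$ for $z\ge1$. The bound (\ref{band}) is strictly
smaller for every $z>0$. For the scalar MSE at $\Gamma=6$, it is $1.39$
instead of $2$.

The channel coding bound of \cite{WM17} is the smaller of the
unlimited--bandwidth bound and $2E_0(\alpha,\Gamma)$, where Gallager's
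function \cite[Sec.~7.4]{Gal} is
\begin{equation}\label{E0}
2E_0(\rho,\Gamma)=\max_q\Big\{(1-q)(1+\rho)+\Gamma
+\ln\Big(q-\frac\Gamma{1+\rho}\Big)+\rho\ln q\Big\},
\end{equation}
the maximum being over $0<q-\Gamma/(1+\rho)\le1$. The largest admissible $q$
gives $2E_0(\alpha,\Gamma)\ge\alpha\ln[1+\Gamma/(1+\alpha)]$. This also
exceeds (\ref{band}), because $s_\alpha<1/(1+\alpha)$. We make no comparison
here with the third bound of \cite{WM17}, based on spectrum replication.

For $\alpha\le1$, the bound (\ref{band}) gives the correct first penalty for
finite bandwidth. Indeed, for $0\le\rho\le1$ there are admissible codes with
$P_e\le M^\rho e^{-2WTE_0(\rho,\Gamma)+o(T)}$ \cite[Sec.~7.4]{Gal}. Balancing
the terms of (\ref{sep}) gives
$F_\alpha(\Gamma)\ge2\alpha E_0(\rho,\Gamma)/(\alpha+\rho)$. For small
$\Gamma$, take $\rho=\sqrt\alpha$ and $q=1+z$ in (\ref{E0}). Then
\[
F_\alpha(\Gamma)\ge
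\alpha\Big[z+\frac{\ln(1-\rho z)+\rho\ln(1+z)}{\rho(1+\rho)}\Big]
=\alpha\Big(z-\frac{z^2}2\Big)+O(z^3).
\]
Hence $F_\alpha(\Gamma)=\alpha\ln(1+s_\alpha\Gamma)+O(\Gamma^3)$ as
$\Gamma\to0$.

\subsection{Estimation Error under Unknown Fading}

We finally consider the model of \cite[Sec.~4.4]{M11}. Here $k=1$, $p=2$,
every signal has energy $E>0$, and
\[
y(t)=A\,x(t,U)+n(t),
\]
where $A\sim\mathcal N(0,\sigma^2)$ is independent of $U$ and of the noise,
and is unknown at both ends. In this model a single hypothesis test suffices.
We use the meta--converse method of \cite{PPV}, with pure noise as the
alternative.

\begin{theorem}\label{fading}
Let $\nu^2=1+2\sigma^2\cE$. Every modulator and estimator satisfy
\begin{equation}\label{fad}
\bE d^2(U,V)\ge\frac1\nu\sqrt{\frac2\pi}\int_0^\infty
Q^2(z)\,e^{-z^2/(2\nu^2)}\dd z .
\end{equation}
Consequently, for any family of systems,
\begin{equation}\label{fadlim}
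\liminf_{\cE\to\infty}\sqrt\cE\,\bE d^2(U,V)\ge
\frac{\sqrt2-1}{2\pi\sigma}>\frac{0.0659}{\sigma}.
\end{equation}
Conversely, for every $\cE>0$ some system has
$\bE(U-V)^2\le0.247/(\sigma\sqrt\cE)$.
\end{theorem}

\begin{proof}
Let $P$ be the joint law of $U$ and the normalized output $Y=A\bx(U)+Z$. Let
$P_0$ be their law when $Y=Z$. The statistic
$\xi=\langle Y,\bx(U)\rangle/\|\bx(U)\|$ is $\mathcal N(0,\nu^2)$ under $P$
and $\mathcal N(0,1)$ under $P_0$, and
\[
\frac{\dd P}{\dd P_0}=\frac1\nu\,e^{(1-\nu^{-2})\xi^2/2}
\]
increases with $|\xi|$. Under $P_0$, the estimate is independent of $U$. For
$0\le t\le1/2$, the events $\{d(U,V)\le t\}$ and $\{Q(|\xi|)\le t\}$
therefore both have $P_0$--probability $2t$. The second is a likelihood ratio
test, so the Neyman--Pearson lemma gives
\[
P\{d(U,V)\le t\}\le P\{Q(|\xi|)\le t\}.
\]
Thus $\bE d^2(U,V)\ge\bE Q^2(|\xi|)$, which is (\ref{fad}). Two integrations
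by parts give $\int_0^\infty Q^2(z)\dd z=(\sqrt2-1)/(2\sqrt\pi)$, and
(\ref{fadlim}) follows by monotone convergence.

For the last claim, send the $i$--th binary digit of $U$ by one of two
orthogonal signals of energy $2^{-i}E$, using orthogonal subspaces for
different digits. Decide on the signal with the larger absolute correlation.
The digit is wrong with probability
\[
\epsilon_i=\frac2\pi\arctan\frac1{\sqrt{1+2^{1-i}\sigma^2\cE}}
\le\frac{\sqrt2\,2^{i/2}}{\pi\sigma\sqrt\cE}.
\]
By symmetry, the pattern of errors is independent of the digits, so the cross
terms of the MSE vanish. Hence
\[
\bE(U-V)^2=\sum_{i\ge1}4^{-i}\epsilon_i
\le\frac{\sqrt2}{\pi(2\sqrt2-1)\sigma\sqrt\cE}
<\frac{0.247}{\sigma\sqrt\cE}.\qedhere
\]
\end{proof}

The constant in (\ref{fadlim}) is $1.67$ times that of \cite{M11}, and it
requires no assumption on the correlations between signals.

\section{Conclusion}

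We have shown that accurate estimation over the AWGN channel forces
decodability at a much lower SNR, and we have found the exact reduction
factor $s_\alpha$. The resulting data processing inequality determines the
unlimited--bandwidth exponent for every moment and dimension, and gives a
closed--form converse for limited bandwidth. We have also determined the
minimum MSE under Gaussian fading, at high SNR, within a factor of four.

Several questions remain. We have not optimized the constants in
Theorems~\ref{main} and~\ref{wide}, and these bounds are not meant for
numerical use at moderate SNR. We have not determined the subexponential
factor for $\alpha\le1$, the band--limited exponent at a general SNR, or the
best constant under fading.

\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
{\bf Reversal of the Union Bound (Proof of Lemma~\ref{reverse})}

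\medskip\noindent
Since $\alpha>1$, we can fix $\delta\in(0,1]$, depending only on $\alpha$,
such that $s=(1+\delta)/(1+\sqrt\alpha)^2<1/4$. Lemma~\ref{scales} provides a
decoder at gain $s$ with average error probability at most $K\eta^c$. Let
$S'$ be the set of messages whose conditional error probability is at most
\[
\epsilon=\sqrt{1-4s}/14 .
\]
By Markov's inequality, $|S'|\ge(1-K\eta^c)|S|$. The codewords of $S'$ are
distinct, because $\epsilon<1/2$.

Let $h_j(y)$ be the probability that this decoder outputs $j$ on the input
$2\sqrt s\,y+\sqrt{1-4s}\,Z'$, where $Z'$ is standard Gaussian. For distinct
$i,j\in S'$, define
\[
h_{ij}(y)=\min\{h_j(y-x_i/2),\ h_i(y-x_j/2)\}.
\]
Then $h_{ij}=h_{ji}$, and $\sum_jh_{ij}(y)\le1$ for all $i$ and $y$.

Let $f_i$ be the density of $Y_1$ given $J=i$, and let $g_i(y)$ be the
probability that $|\hat J(y)-i|\ge r/2$. If $|i-j|\ge r$, then
$g_i+g_j\ge1$. With $\sum_{i,j}$ running over ordered pairs in $S'$ at
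distance at least $r$, we get
\begin{align}
\sum_{i\in S'}\int f_ig_i
&\ge\sum_{i,j}\int f_ig_ih_{ij}
=\frac12\sum_{i,j}\int(f_ig_i+f_jg_j)h_{ij}\nonumber\\
&\ge\frac12\sum_{i,j}\int\min\{f_i,f_j\}\,h_{ij}.\label{pairs}
\end{align}
It remains to show that each of the last integrals is at least $Q(d_{ij}/2)$.

The function $\min\{f_i,f_j\}$ has mass $2Q(d_{ij}/2)$. After normalization,
it is the density of
\[
\bar Y=\frac{x_i+x_j}2+\zeta\mathbf e+Z^\perp,\qquad
\mathbf e=\frac{x_i-x_j}{d_{ij}}.
\]
Here $Z^\perp$ is standard Gaussian in the hyperplane orthogonal to
$\mathbf e$, and $\zeta$ is independent, with density proportional to
$e^{-z^2/2}e^{-d_{ij}|z|/2}$. The second factor decreases with $|z|$, so
$\Pr\{|\zeta|\le1\}\ge1-2Q(1)>2/3$.

Condition on a value of $\zeta$ with $|\zeta|\le1$. In the definition of
$h_j(\bar Y-x_i/2)$, the decoder receives $\sqrt s\,x_j$ plus Gaussian noise.
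Orthogonally to $\mathbf e$, this noise is standard. Along $\mathbf e$, it is
independent with law $\mathcal N(2\sqrt s\,\zeta,1-4s)$. The ratio of that
density to the standard normal density has the maximum
\[
\frac{e^{\zeta^2/2}}{\sqrt{1-4s}}\le\frac{\sqrt e}{\sqrt{1-4s}} .
\]
The decoder therefore fails to output $j$ with probability at most
$\sqrt e/14<1/8$. The same holds with $i$ and $j$ interchanged. Since
$\min\{a,b\}\ge a+b-1$ on $[0,1]^2$, we have
$\bE[h_{ij}(\bar Y)|\zeta]\ge3/4$ whenever $|\zeta|\le1$. Hence
\[
\int\min\{f_i,f_j\}\,h_{ij}\ge2Q(d_{ij}/2)\cdot\frac23\cdot\frac34
=Q(d_{ij}/2).
\]
Together with (\ref{pairs}), this proves (\ref{rub}).

\section*{Appendix B}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
{\bf Derivation of the Lower Bound in Theorem~\ref{wide}(b)}

\medskip\noindent
Let $\alpha>1$, and consider a system with distortion at most $D>0$. Let
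$D(u)$ be its conditional distortion given $U=u$. Put
$\cE(u)=\|\bx(u)\|^2/2$ and
\[
\Phi(a)=\Pr\{\cE(U)\le a\},\qquad\psi(a)=Q(\sqrt a)^{\alpha/(1+\alpha)}.
\]
We first show that
\begin{equation}\label{level}
\Phi(a)^{1+\alpha}\psi(a)\le KD\qquad\text{for all }a\ge0 .
\end{equation}
Fix $a$ with $\mu=\Phi(a)>0$. Choose a constant $\eta_0\in(0,1]$ for which
Lemma~\ref{reverse} guarantees $|S'|\ge|S|/2$, and set
\[
m_*=\frac12\Big(\frac{\eta_0\mu}{2D}\Big)^{1/p}.
\]
It suffices to prove
\begin{equation}\label{count}
\mu\,m_*^k\le K\,Q(\sqrt a)^{-1/(1+\alpha)},
\end{equation}
because raising (\ref{count}) to the power $\alpha$ gives (\ref{level}). If
$m_*<1$, then (\ref{count}) is trivial. Otherwise, let
$m=\lfloor m_*\rfloor\ge m_*/2$.

By Markov's inequality, the set $\{u:\cE(u)\le a,\ D(u)\le2D/\mu\}$ has
measure at least $\mu/2$. For some shift $\omega\in[0,1)^k$, it therefore
contains at least $\mu m^k/2$ points of the form $(j+\omega)/m$. Let $S$ be
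the set of their indices, and take $x_j=\bx((j+\omega)/m)$ and
$\hat J=mV-\omega$. For each $j\in S$,
\[
\|x_j\|^2\le2a,\qquad\bE_j(2|\hat J-j|)^p\le(2m)^p\,\frac{2D}{\mu}\le\eta_0 .
\]
This code is $(\alpha,\eta_0)$--accurate at gain $1$, so Lemma~\ref{reverse}
provides a set $S'$ of size $n\ge\mu m^k/4$. Multiplying (\ref{rub}) by
$pr^{p-1}$ and integrating over $r>0$, we obtain
$\sum_{i,j\in S'}|i-j|^pQ(d_{ij}/2)\le2n$. With $r_{ij}=\max\{|i-j|,1\}$, the
diagonal terms add $n/2$, and so
\begin{equation}\label{avg}
\frac1{n^2}\sum_{i,j\in S'}r_{ij}^p\,Q(d_{ij}/2)\le\frac3n .
\end{equation}

We bound the left side from below by a geometric mean. For fixed $i$, list
the points $j\in S'$ in order of distance from $i$. The $l$--th point
satisfies $(3r_{ij})^k\ge l$. The geometric mean of the $r_{ij}^p$ is
therefore at least
\[
\big[3^{-k}(n!)^{1/n}\big]^\alpha\ge\big[n/(3^ke)\big]^\alpha .
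\]
Also,
\[
\frac1{n^2}\sum_{i,j\in S'}\frac{d_{ij}^2}4
\le\frac1{2n}\sum_{i\in S'}\|x_i\|^2\le a .
\]
Since $\ln Q(\sqrt z)$ is convex and decreasing, the geometric mean of the
$Q(d_{ij}/2)$ is at least $Q(\sqrt a)$. Thus (\ref{avg}) gives
$n^{1+\alpha}Q(\sqrt a)\le K$. As $\mu m_*^k\le2^{k+2}n$, this proves
(\ref{count}), and hence (\ref{level}).

Finally, substitute $a=\cE(U)$ in (\ref{level}), take logarithms, and
average. Since $\Pr\{\Phi(\cE(U))\le t\}\le t$ for $0\le t\le1$, we have
$\bE\ln\Phi(\cE(U))\ge-1$. The function $\ln\psi$ is convex and decreasing,
and $\bE\,\cE(U)\le\cE$. Therefore
\[
\ln(KD)\ge-(1+\alpha)+\ln\psi(\cE),
\]
which is the required bound.

\end{document}
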